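\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SoS}{\mathsf{SoS}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Lifting Sum-of-Squares Solutions from Degree $2$ to Degree $4$:\\
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohanty, Raghavendra and Xu showed that any solution $X$ of the degree-$2$
Sum-of-Squares (SoS) relaxation over the hypercube can be turned into a
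degree-$4$ solution, at a cost governed by the off-diagonal entries, row norms
and spectral norm of $X$. Their proof splits an error matrix into about twenty
types of graphical matrices and treats them one at a time.

We prove their theorem in about two pages, from Wick's formula for four
Gaussians and elementary linear algebra. The pseudomoments come from
symmetrizing the Gram matrix of explicit quadratic polynomials, and the whole
error is described by a single weighted Kronecker product. The proof also gives
a better bound. If $\mu$ is the largest off-diagonal magnitude of $X$, then
$(X+\beta I)/(1+\beta)$ extends to degree $4$ whenever
$\beta\ge 56\mu^2\|X\|^2$.
\end{abstract}

\section{Introduction}

The Sum-of-Squares (SoS) hierarchy is a sequence of semidefinite relaxations of
increasing strength. For quadratic optimization over $\{-1,1\}^n$ its first
level, degree $2$, is the Goemans--Williamson SDP \cite{GW95}. A lower bound at
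this level requires only a suitable family of unit vectors. At degree $4$ one
needs a matrix indexed by pairs that is positive semidefinite and also satisfies
many linear constraints, and it is usually hard to arrange both.

The lifting theorem of Mohanty, Raghavendra and Xu \cite{MRX20} builds such a
matrix from any sufficiently well-spread degree-$2$ solution. It is
deterministic, and it yields degree-$4$ lower bounds for the
Sherrington--Kirkpatrick model and for MaxCut on random regular graphs. This
paper gives a short, self-contained proof of it.

\subsection{Our Results}

Let $n\ge2$. The degree-$2$ solutions form the set
\[
  \SoS_2=\{X\in\R^{n\times n}: X\succeq0,\ X_{ii}=1\text{ for all }i\}.
\]
The set $\SoS_4$ of degree-$4$ solutions consists of the matrices
$\cM\succeq0$, indexed by subsets of $[n]$ of size at most $2$, such that
$\cM[\emptyset,\emptyset]=1$ and $\cM[S,T]$ depends only on the symmetric
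difference $S\Delta T$. In indices we abbreviate $\{i\}$ to $i$ and $\{i,j\}$ to
$ij$. We write $\|\cdot\|$ for the spectral norm. For $X\in\SoS_2$ put
\[
  \mu=\max_{i\ne j}|X_{ij}|,\qquad
  \rho=\max_i\Big(\sum_{j\ne i}X_{ij}^2\Big)^{1/2},\qquad
  \sigma=\|X\|.
\]
These are the parameters $\alpha_{\rm mag}$, $\alpha_{\rm row}$ and
$\alpha_{\rm spec}$ of \cite{MRX20}. Note that $\mu\le1\le\sigma$. The lifting
theorem and its companion on objective values read as follows, with a numerical
value in place of the unspecified constant of \cite{MRX20}.

\begin{theorem}[Main theorem of \cite{MRX20}]\label{thm:main}
Let $\alpha=900\,\mu(1+\rho^4)(1+\sigma^2)$. There is an explicit map
$\Phi:\SoS_2\to\SoS_4$ with
\[
  \Phi(X)[i,j]=\frac{X_{ij}+X_{ij}^3}{1+\alpha}\qquad(i\ne j).
\]
Every entry $\Phi(X)[S,T]$ is an explicit polynomial of constant degree in
$\{X_{ij}:i,j\in S\cup T\}$, with coefficients depending only on the normalizing
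scalar $\alpha$.\footnote{The dependence on $\alpha$ is forced by the displayed
formula, and is present in \cite{MRX20} as well.}
\end{theorem}

\begin{theorem}[\cite{MRX20}]\label{thm:objective}
For every symmetric $A\in\R^{n\times n}$, the map $\Phi$ satisfies
\[
  \sum_{i,j}A_{ij}\,\Phi(X)[i,j]\ \ge\
  \frac{\langle A,X\rangle}{1+\alpha}
  -\frac{\alpha}{1+\alpha}\left(\sqrt n\,\|A\|_F-\Tr A\right).
\]
\end{theorem}

We derive both from a sharper statement. It has no cubic term, it does not
involve $\rho$, and its loss is quadratic in $\mu$.

\begin{theorem}\label{thm:sharp}
Let $X\in\SoS_2$ and $\beta\ge56\mu^2\sigma^2$. There is an explicit
$\Psi_\beta(X)\in\SoS_4$ with
\[
  \Psi_\beta(X)[i,j]=\frac{X_{ij}}{1+\beta}\qquad(i\ne j).
\]
For $S\ne T$, the quantity $(1+\beta)\Psi_\beta(X)[S,T]$ is a fixed polynomial
of degree at most $4$ in $\{X_{ij}:i,j\in S\Delta T\}$.
\end{theorem}

Section~\ref{sec:applications} records what this gives for the three
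average-case problems studied in \cite{MRX20}.

\subsection{Related Work}

The proof in \cite{MRX20} starts from pseudocalibration \cite{BHKKMP19}. It
defines the pseudomoments as limits of averages of products of cubic polynomials
in auxiliary random signs, and compares them with the Gram matrix of low-degree
truncations of those products. We keep its outer plan: approximate the candidate
by a Gram matrix in spectral norm, then mix with the identity. Two further
ingredients can be traced to it. In the Gaussian limit, the truncated polynomial
that \cite{MRX20} attaches to a pair becomes our $w_{ij}$ once its two terms of
highest order in $X$ are deleted. Also, \eqref{eq:kron} below is an instance of
the factorization method of that paper.

Concurrently with \cite{MRX20}, Kunisky and Bandeira \cite{KB21} proved the
degree-$4$ lower bound for the Sherrington--Kirkpatrick model by an argument
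specific to random projection matrices. Their construction is built on the
expression
\[
  X_{ij}X_{kl}+X_{ik}X_{jl}+X_{il}X_{jk}
  -2\sum_{p=1}^nX_{pi}X_{pj}X_{pk}X_{pl}.
\]
Our term $U_{ijkl}$ is this expression with $p$ restricted to $\{i,j,k,l\}$.
Kunisky \cite{Kun20} generalized their formula and obtained deterministic lifts
to higher degrees. Those results involve further incoherence parameters, and
their pseudomoments contain sums over all of $[n]$, so they do not give
Theorem~\ref{thm:main}. Ghosh, Jeronimo, Jones, Potechin and Rajendran
\cite{GJJPR20} reached degree $n^{\Omega(1)}$ for the Sherrington--Kirkpatrick
model by pseudocalibration, with an analysis for random inputs.

To our knowledge, the pseudomoments \eqref{eq:moments}, the exact formula for
the error in Lemma~\ref{lem:identity}, and the bound in Theorem~\ref{thm:sharp}
are new. They make the auxiliary limit, the truncation and the classification of
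graphical matrices unnecessary.

\subsection{Technical overview}

The obvious candidate for a lift is the moment matrix of a Gaussian vector $g$
with covariance $X$. It is positive semidefinite, but
\[
  \E[g_ig_j\cdot g_ig_l]=X_{jl}+2X_{ij}X_{il},
\]
whereas a Boolean solution must have $X_{jl}$ in this position. The excess
arises because $g_i^2$ is not constant. Its spectral norm is of order $\rho^2$,
which need not be small even when $\mu$ is.

We therefore subtract from $g_ig_j$ its projections onto $g_i^2-1$ and
$g_j^2-1$. This cancels the excess. The Gram matrix of the corrected polynomials
has one term that is not symmetric in the four indices, and adding the two other
versions of that term defines our pseudomoments.

Every term of the resulting error contains the square of an off-diagonal entry
of $X$. After extracting that square, which is at most $\mu^2$, we are left with
an entry of $Y\otimes Y$, where $Y=X-\frac12I$. This accounts for the bound
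$O(\mu^2\sigma^2)$.

\section{The lift of a degree-$2$ solution}\label{sec:lift}

Fix $X\in\SoS_2$. Let $g$ be a centered Gaussian vector with covariance $X$, and
let $h_i=g_i^2-1$. For any indices, distinct or not, Wick's formula gives
\begin{gather*}
  \E[g_ig_jg_kg_l]=X_{ij}X_{kl}+X_{ik}X_{jl}+X_{il}X_{jk},\\
  \E[h_ig_kg_l]=2X_{ik}X_{il},\qquad \E[h_ih_k]=2X_{ik}^2 .
\end{gather*}

\paragraph{The Gram matrix.}
Define
\[
  w_\emptyset=1,\qquad w_i=g_i,\qquad
  w_{ij}=g_ig_j-X_{ij}(h_i+h_j)\quad(i\ne j),
\]
and let $\cG[S,T]=\E[w_Sw_T]$. Then $\cG\succeq0$. Expanding the product, we get
for all $i\ne j$ and $k\ne l$
\begin{equation}\label{eq:gram}
  \cG[ij,kl]=U_{ijkl}+V_{ij|kl},
\end{equation}
where
\begin{align*}
  U_{ijkl}&=X_{ij}X_{kl}+X_{ik}X_{jl}+X_{il}X_{jk}\\
  &\qquad-2\big(X_{ij}X_{ik}X_{il}+X_{ji}X_{jk}X_{jl}
        +X_{ki}X_{kj}X_{kl}+X_{li}X_{lj}X_{lk}\big),\\
  V_{ij|kl}&=2X_{ij}X_{kl}\big(X_{ik}^2+X_{il}^2+X_{jk}^2+X_{jl}^2\big).
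\end{align*}

\paragraph{The pseudomoments.}
The term $U_{ijkl}$ is symmetric in its four indices, and $V_{ij|kl}$ depends
only on how they are split into two pairs. So we may define a function $m$ on
sets of size at most $4$ by
\begin{equation}\label{eq:moments}
  m(\emptyset)=1,\qquad m(\{i,j\})=X_{ij},\qquad
  m(\{i,j,k,l\})=U_{ijkl}+V_{ij|kl}+V_{ik|jl}+V_{il|jk},
\end{equation}
and $m=0$ on sets of odd size. Let $\cM[S,T]=m(S\Delta T)$. This matrix
satisfies the linear constraints of $\SoS_4$ by construction. The next lemma,
proved in Section~\ref{sec:norm}, shows that it is nearly positive semidefinite.

\begin{lemma}\label{lem:norm}
$\|\cM-\cG\|\le56\mu^2\sigma^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Set $\Psi_\beta(X)=(\cM+\beta I)/(1+\beta)$. The identity matrix satisfies the
linear constraints of $\SoS_4$, hence so does $\Psi_\beta(X)$. By
Lemma~\ref{lem:norm}, $\cM+\beta I\succeq\cG\succeq0$. The claims about the
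entries follow from \eqref{eq:moments}.
\end{proof}

To obtain the cubic term of Theorem~\ref{thm:main}, we add it to $X$ before
lifting.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use only that $\alpha\ge900\mu\sigma^2$. Let $F$ have zero diagonal and
off-diagonal entries $X_{ij}^3$. Since $F$ is symmetric and
$X^2\preceq\sigma X$,
\begin{equation}\label{eq:F}
  \|F\|\le\max_i\sum_{j\ne i}|X_{ij}|^3\le\mu\max_i\,(X^2)_{ii}
  \le\mu\sigma\le\alpha/2 .
\end{equation}
Put $t=1+\alpha/2$ and $X'=(X+F+\frac\alpha2I)/t$. Then $X'\in\SoS_2$ by
\eqref{eq:F}. Its parameters satisfy $\mu'\le2\mu/t$ and
$\sigma'\le(2\sigma+\alpha/2)/t\le2\sigma$. As $\mu'\le1$,
\[
  56(\mu'\sigma')^2\le\frac{448\mu\sigma^2}{t}\le\frac{\alpha}{2t}=:\beta .
\]
By Theorem~\ref{thm:sharp}, $\Phi(X):=\Psi_\beta(X')$ lies in $\SoS_4$. For
$i\neq j$ we have $X'_{ij}=(X_{ij}+X_{ij}^3)/t$, and $t(1+\beta)=1+\alpha$. This
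gives the formula for $\Phi(X)[i,j]$. It also shows that $\Phi(X)[S,T]$ is a
polynomial of degree at most $12$ in $\{X_{ij}:i,j\in S\Delta T\}$ whose
coefficients depend only on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:objective}]
The block of $\Phi(X)$ indexed by singletons is $(X+F+\alpha I)/(1+\alpha)$. By
\eqref{eq:F},
$|\langle A,F\rangle|\le\sqrt n\,\|F\|\,\|A\|_F\le\alpha\sqrt n\,\|A\|_F$.
\end{proof}

\begin{remark}
These proofs work unchanged if $F$ is multiplied by any number in $[-1,1]$. In
particular they allow the coefficient $4/3!$ that the cubic term carries in the
computations of \cite[Section 3]{MRX20}.
\end{remark}

\section{The Spectral Norm Bound}\label{sec:norm}

We now prove Lemma~\ref{lem:norm}. The matrices $\cM$ and $\cG$ both vanish when
$|S|+|T|$ is odd. Both equal $1$ at $[\emptyset,\emptyset]$, and both equal
$X_{ij}$ at $[i,j]$, $[\emptyset,ij]$ and $[ij,\emptyset]$. So it suffices to
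bound the block $\cE$ of $\cM-\cG$ indexed by sets of size $2$.

\subsection{An exact formula for the error}

Let $Y=X-\frac12I$. Let $W_{pq}=X_{pq}^2$ for $p\ne q$, and $W_{pp}=0$. Define a
matrix $N$, indexed by all ordered pairs in $[n]^2$, by
\[
  N[(i,j),(k,l)]=2\,Y_{ik}Y_{jl}\,\big(W_{ij}+W_{kj}+W_{il}+W_{kl}\big).
\]
Let $\tN$ be obtained from $N$ by negating every entry with $i=l$ or $j=k$. The
shift in $Y$ and these signs are chosen so that one formula covers disjoint and
overlapping pairs alike.

\begin{lemma}\label{lem:identity}
For all $i\ne j$ and $k\ne l$,
\begin{equation}\label{eq:identity}
  \cE[ij,kl]=\tN[(i,j),(k,l)]+\tN[(i,j),(l,k)].
\end{equation}
\end{lemma}

\begin{proof}
If $i,j,k,l$ are distinct, the left side is $V_{ik|jl}+V_{il|jk}$ by
\eqref{eq:gram} and \eqref{eq:moments}, and these are the two terms on the
right.

Otherwise, note that
\begin{equation}\label{eq:swap}
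  \tN[(j,i),(l,k)]=\tN[(i,j),(k,l)].
\end{equation}
Both sides of \eqref{eq:identity} are therefore invariant under
$i\leftrightarrow j$ and under $k\leftrightarrow l$, and we may assume $k=i$.
Write $a=X_{ij}$, $b=X_{il}$ and $c=X_{jl}$. Whether or not $l=j$, we have
\[
  \cM[ij,il]=c,\qquad
  U_{ijil}=c-2ab-2c(a^2+b^2),\qquad
  V_{ij|il}=2ab(1+a^2+b^2+c^2).
\]
Hence
\begin{equation}\label{eq:overlap}
  \cE[ij,il]=2c(a^2+b^2)-2ab(a^2+b^2+c^2).
\end{equation}
If $l\ne j$, then
\[
  \tN[(i,j),(i,l)]=2\cdot\tfrac12\cdot c\,(2a^2+2b^2),\qquad
  \tN[(i,j),(l,i)]=-2ba\,(a^2+c^2+0+b^2),
\]
and the sum is \eqref{eq:overlap}. If $l=j$, then $b=a$ and $c=1$, so
\eqref{eq:overlap} equals $2a^2-4a^4$. In this case
\[
  \tN[(i,j),(i,j)]=2\cdot\tfrac14\cdot4a^2=2a^2,\qquad
  \tN[(i,j),(j,i)]=-2a^2(a^2+0+0+a^2)=-4a^4 . \qedhere
\]
\end{proof}

\subsection{Wrap-up}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
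Let $J$ be the matrix with orthonormal columns $(e_{(i,j)}+e_{(j,i)})/\sqrt2$,
one for each $i<j$. By \eqref{eq:identity} and \eqref{eq:swap},
$\cE=J^{\top}\tN J$. Thus $\|\cE\|\le\|\tN\|$.

Next, the sign that turns $N$ into $\tN$ is
$1-2\delta_{il}-2\delta_{jk}+2\delta_{il}\delta_{jk}$. Multiplying $N$ entrywise
by $\delta_{il}$, by $\delta_{jk}$ or by $\delta_{il}\delta_{jk}$ gives, after
permuting rows and columns, a block-diagonal matrix whose blocks are submatrices
of $N$. None of the three operations increases the norm, so $\|\tN\|\le7\|N\|$.

Finally, let $D$ be the diagonal matrix with $D[(p,q),(p,q)]=W_{pq}$. The four
terms in the definition of $N$ are, in order,
\begin{equation}\label{eq:kron}
  \tfrac12N=D\,(Y\otimes Y)+(Y\otimes I)\,D\,(I\otimes Y)
  +(I\otimes Y)\,D\,(Y\otimes I)+(Y\otimes Y)\,D .
\end{equation}
We have $\|D\|=\mu^2$. Also $\|Y\|\le\sigma$, because the eigenvalues of $Y$ lie
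in $[-\frac12,\sigma-\frac12]$ and $\sigma\ge1$. Therefore
$\|N\|\le8\mu^2\sigma^2$, and $\|\cE\|\le56\mu^2\sigma^2$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main}, \ref{thm:objective}
and~\ref{thm:sharp}.

\section{Degree-$4$ Lower Bounds for Average-Case Problems}
\label{sec:applications}

With $\beta=56\mu^2\sigma^2$, the lift $\Psi_\beta(X)$ has objective value
exactly $(\langle A,X\rangle+\beta\Tr A)/(1+\beta)$. We apply this to the
degree-$2$ solutions of \cite[Sections 4 and 5]{MRX20}, which build on
\cite{CGHV15,MS16}. Their properties, each holding with probability $1-o(1)$,
are quoted below and are used nowhere else in this paper.

\paragraph{Sherrington--Kirkpatrick model.}
For a GOE matrix $A$ with off-diagonal variance $1$, there is a degree-$2$
solution of value $(2-o(1))n^{3/2}$ with $\mu^2=O(n^{-0.99}\log n)$ and
$\sigma=O(n^{0.01})$. Here $\beta=o(1)$, and $|\Tr A|\le n$ with probability
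$1-o(1)$. So the degree-$4$ value is also at least $(2-o(1))n^{3/2}$.

\paragraph{MaxCut on random $d$-regular graphs.}
For fixed $d\ge3$ and small $\eps>0$, there is a degree-$2$ solution with cut
fraction at least $\frac12+\frac{\sqrt{d-1}}{d}(1-2\eps-o(1))$,
$\mu=O_\eps(d^{-1/2})$ and $\sigma=O_\eps(1)$. Here $\beta=O_\eps(1/d)$ and the
adjacency matrix has trace zero. So the degree-$4$ value is at least
\[
  \frac12+\frac{\sqrt{d-1}}{d}\Big(1-2\eps-O_\eps(1/d)-o(1)\Big).
\]
The corresponding bound in \cite{MRX20} has $O_\eps(d^{-1/2})$ in place of
$O_\eps(1/d)$.

\paragraph{Boolean vector in a random subspace.}
Let $\Pi$ be the projection onto a uniformly random $d$-dimensional subspace of
$\R^n$, with $\log n\ll d\ll n$. There is a degree-$2$ solution with
$\langle\Pi,X\rangle\ge(1-o(1))n$, $\mu^2=O((\log n)/d)$ and $\sigma=O(n/d)$.
Here $\beta=O(n^2(\log n)/d^3)$. So the degree-$4$ value is $(1-o(1))n$ once
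$d\gg n^{2/3}\log^{1/3}n$. The range in \cite{MRX20} is $d\ge n^{0.99}$. The
exponent $2/3$ is the one obtained in \cite{GJJPR20}, where much higher degrees
are treated.

\end{document}
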